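\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ph}{\varphi}
\newcommand{\pf}{\noindent{\it Proof. \,}}

\begin{document}

\begin{center}
{\Large The two-sided exit problem for a random walk:\\[1mm]
a necessary and sufficient condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm

\begin{abstract}
Let $S$ be an oscillating random walk on the real line with step $X$, and let $V$ be the renewal function of its weakly descending ladder heights. We prove that
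$$P[S \mbox{ leaves $[0,R]$ on its upper side}\,|\,S_0=x]\,\sim\, V(x)/V(R)$$
uniformly for $0\le x\le R$ as $R\to\infty$ if and only if
$$\max\bigg\{\frac{xA(x)+c(x)}{x^2P[X>x]},\ \frac{xA(x)-c(x)}{x^2P[X<-x]}\bigg\}\longrightarrow\infty\qquad(x\to\infty),$$
where $A(x)=E[(X\wedge x)\vee(-x)]$ and $c(x)=\frac12E[X^2\wedge x^2]$. No moment or regularity condition is imposed. The first of the two ratios tends to infinity exactly when the ascending ladder height is relatively stable. The same ratio decides when the exit probability has the order of $V(x)/V(R)$ and when it has smaller order.
\end{abstract}

\vskip6mm
\section{Introduction}

Let $S=(S_n)_{n\ge0}$ be a random walk (r.w.) on $\mathbb R$ whose increments are independent copies of a random variable $X$ with distribution function $F$. We write $P_x$, $E_x$ when $S_0=x$, and $P$, $E$ when $S_0=0$. Our only assumption, which is removed in Appendix (B), is that $S$ is {\it oscillating}: $\limsup S_n=-\liminf S_n=\infty$ a.s. For $R\ge0$ put
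$$T=\inf\{n\ge1:S_n<0\},\quad \tau_R=\inf\{n\ge1:S_n\notin[0,R]\},\quad \La_R=\{S_{\tau_R}>R\}.$$
When $S_0=0$, let $Z$ be the first positive term of $S_1,S_2,\ldots$ and $-W$ the first non-positive one. Denote by $U$ and $V$ the renewal functions of the ladder heights $Z$ and $W$. Thus $V(x)=\sum_{k\ge0}P[W_1+\cdots+W_k\le x]$ with independent copies $W_j$ of $W$. We put $v^0=V(0)$. The inequality $P_x(\La_R)\le V(x)/V(R)$ is always true, and our purpose is to determine all $F$ for which
\begin{equation}\label{main}
P_x(\La_R)\sim\frac{V(x)}{V(R)}\quad\mbox{uniformly for $0\le x\le R$ as $R\to\infty$}.
\end{equation}

For walks on $\mathbb Z$ with finite variance, (\ref{main}) refines the classical ruin estimate \cite[Theorem 22.1]{S} and is found in \cite[Proposition 2.2]{U1dm}. Under attraction to a stable law, the limit of $P_x(\La_R)$ for $x$ proportional to $R$ was obtained by Kesten \cite{K} and Rogozin \cite{R2}, and the behaviour of $P(\La_R)$ by Doney \cite{D}. For general $F$, Griffin and McConnell \cite{GM} and Kesten and Maller \cite{KM1,KM2} found criteria for $P_x(\La_{2x})$ to tend to one, or to stay away from zero and one.

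The work closest to ours is that of Uchiyama \cite{Uexit,Upot}. To describe it, put
$$\mu_+(x)=P[X>x],\quad \mu_-(x)=P[X<-x],\quad H=\mu_++\mu_-,$$
and, if $E|X|<\infty$, $\eta_\pm(x)=\int_x^\infty\mu_\pm(t)dt$, $m_\pm(x)=\int_0^x\eta_\pm(t)dt$, $m=m_++m_-$. Call $Z$ {\it relatively stable} (r.s.) if the partial sums of independent copies of $Z$, divided by suitable constants, tend to $1$ in probability. We abbreviate `slowly varying at infinity' to s.v. Theorem 1 of \cite{Uexit} gives (\ref{main}) for walks on $\mathbb Z$ with infinite variance under any one of the following conditions.
\vskip2mm

(C1)\; $EX=0$ and $m_+/m\to0$.

(C2)\; $EX=0$ and $m$ is s.v.

(C3)\; $Z$ is r.s. and $V$ is s.v.

(C4)\; $\mu_-/\mu_+\to0$ and $\mu_+$ varies regularly with index $-\alpha\in(-1,0)$.
\vskip2mm

\noindent
It is also shown there that these exhaust the cases of (\ref{main}) among the walks attracted to a stable law for which $\lim P[S_n>0]$ exists. The sequel \cite{Uexit2} treats the negatively relatively stable walks, for which (\ref{main}) fails.

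Our criterion is expressed through
$$A(x)=\int_0^x[\mu_+(t)-\mu_-(t)]dt,\qquad c(x)=\int_0^xtH(t)dt,$$
and the two ratios
$$\Th_+(x)=\frac{xA(x)+c(x)}{x^2\mu_+(x)},\qquad \Th_-(x)=\frac{xA(x)-c(x)}{x^2\mu_-(x)}\qquad(x>0).$$
Here $a/0$ means $+\infty$, $0$ or $-\infty$ according as $a>0$, $a=0$ or $a<0$. Put $\Th=\Th_+\vee\Th_-$.

\begin{theorem}\label{thm1}
The following are equivalent.
\vskip1mm
{\rm (a)}\; The relation (\ref{main}) holds.
\vskip1mm
{\rm (b)}\; $P(\La_R)\sim v^0/V(R)$ as $R\to\infty$.
\vskip1mm
{\rm (c)}\; $\Th(x)\to\infty$ as $x\to\infty$.
\vskip1mm
\noindent Moreover, if $R>0$, $0<\ep\le\frac12$ and $\Th\ge\ep^{-6}$ on the interval $[\ep R,\ep^{-2}R]$, then
\begin{equation}\label{rate}
1-604\,\ep\le\frac{P_x(\La_R)V(R)}{V(x)}\le1\qquad(0\le x\le R).
\end{equation}
\end{theorem}

The bound (\ref{rate}) is uniform in $F$; we do not claim that the exponent $6$ is the best possible. For a walk on $\mathbb Z$ one may restrict $x$ and $R$ in (\ref{main}) to integers, since the restricted statement follows from (a) and implies (b). From now on `$x\to\infty$' is omitted where no confusion can arise.

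Each of the two ratios has a meaning of its own. For the first it is as follows.

\begin{theorem}\label{thm2}
$Z$ is r.s. if and only if $\Th_+(x)\to\infty$.
\end{theorem}

Sufficient conditions on $F$ for $Z$ to be r.s. are due to Rogozin \cite{R} and Uchiyama \cite[Proposition 40]{Upot}; see also \cite{DM} for the related question on overshoots of L\'evy processes. We know of no earlier condition on $F$ that is both necessary and sufficient.

\begin{rem}\label{rem1}
The conditions (C1) to (C4) are easily seen to imply (c). If $EX=0$, then
$$xA(x)+c(x)=m(x)-2x\eta_+(x)\quad\mbox{and}\quad x^2\mu_+(x)\le2x\eta_+(x/2).$$
Hence $\Th_+\to\infty$ whenever $x\eta_+(x)/m(x)\to0$, which is the condition of \cite[Proposition 40]{Upot} and holds under both (C1) and (C2). Under (C3) we have $\Th_+\to\infty$ by Theorem \ref{thm2}. Under (C4), and also for $\alpha=0$, Karamata's theorem gives $xA(x)-c(x)\sim x^2\mu_+(x)/[(1-\alpha)(2-\alpha)]$, so that $\Th_-\to\infty$.
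\end{rem}

\begin{rem}\label{rem2}
Condition (c) is strictly weaker than `$\Th_+\to\infty$ or $\Th_-\to\infty$'. In Appendix (A) we give a walk on $\mathbb Z$ which satisfies (\ref{main}) although neither ratio tends to infinity.
\end{rem}

The next result concerns the order of magnitude of $P_x(\La_R)$. We write $\asymp$ when the ratio of the two sides stays between two positive constants.

\begin{proposition}\label{prop1}
{\rm (i)} $P_x(\La_R)\asymp V(x)/V(R)$ uniformly for $0\le x\le R$ as $R\to\infty$ if and only if $\liminf\Th_+(x)>-\infty$.
\vskip1mm
{\rm (ii)} Each of the conditions $\Th_+(x)\to-\infty$ and $P_x(\La_{2x})\to0$ is necessary and sufficient in order that, for every $\de\in(0,1)$,
$$P_x(\La_R)=o\big(V(x)/V(R)\big)\quad\mbox{uniformly for $0\le x\le\de R$ as $R\to\infty$}.$$

{\rm (iii)} $P_x(\La_{2x})\to1$ if and only if $\Th_-(x)\to\infty$.
\end{proposition}

As far as $P_x(\La_{2x})$ alone is concerned, these are the criteria of \cite{GM,KM1,KM2} in another analytic form. What is added is the uniform comparison with $V(x)/V(R)$, obtained in \cite[Proposition 1 and Lemma 4.5]{Uexit} for asymptotically stable walks and under the duals of (C3) and (C4).

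Part (ii) of the following corollary answers the question left open in \cite[Remark 1.1]{Uexit}.

\begin{corollary}\label{cor1}
{\rm (i)} The relation (\ref{main}) holds whenever $Z$ is r.s., and whenever $P_x(\La_{2x})\to1$.
\vskip1mm
{\rm (ii)} Condition {\rm (C3)} holds if and only if $A(x)/[xH(x)]\to\infty$.
\end{corollary}

\pf (i) is immediate from the three results above. Under (C3), (i) and the slow variation of $V$ give $P_x(\La_{2x})\to1$, so both $\Th_+$ and $\Th_-$ tend to infinity. In particular $xA>c$ eventually, and then $2A/(x\mu_+)\ge\Th_+$ and $A/(x\mu_-)\ge\Th_-$. Thus $A/(xH)\to\infty$. Conversely, if $A/(xH)\to\infty$, then $A$ is eventually positive and s.v., whence $c=o(xA)$ and $\Th_\pm\to\infty$. So $Z$ is r.s., and $V(x)/V(2x)\ge P_x(\La_{2x})\to1$. \qed

\vskip2mm
The paper is arranged as follows. Section 2 collects known facts and two lemmas on the exit from $[0,R]$. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} and Proposition \ref{prop1} in Section 4. The appendix contains the example and the case of non-oscillating walks. The use of a martingale together with a bound on the mean exit time to control the overshoot is taken from \cite{Uexit}. The main new tool is Lemma \ref{lemWH}, which takes the place of regular variation.

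\section{Preliminaries}

From here on $Z$ and $W$ are taken to be independent. For $x>0$ put
$$G(x)=P[Z>x],\quad \hat G(x)=P[W>x],\quad \ell(x)=E[Z\wedge x],\quad \hat\ell(x)=E[W\wedge x],$$
$$\theta(x)=\frac{xG(x)}{\ell(x)},\qquad \hat\theta(x)=\frac{x\hat G(x)}{\hat\ell(x)},\qquad \ga_\pm(x)=\frac{x^2\mu_\pm(x)}{\ell(x)\hat\ell(x)}.$$
Both $\theta$ and $\hat\theta$ take values in $[0,1]$. By the monotonicity of $\mu_\pm$, $\ell$ and $\hat\ell$,
\begin{equation}\label{gamma}
\ga_\pm(\la x)\le\la^2\ga_\pm(x)\qquad(\la\ge1).
\end{equation}
We also write
$$Q_x(R)=\frac{P_x(\La_R)V(R)}{V(x)}\quad(0\le x\le R),\qquad Q(R)=Q_0(R).$$

The functions $U$ and $V$ vanish on $(-\infty,0)$, are right-continuous and unbounded, and $U(0)=1$. Let $V\{\cdot\}$ be the measure with distribution function $V$. The renewal property gives, for $x>0$ and $\la>0$,
\begin{equation}\label{sub}
V\{I\}\le V(x)\ \mbox{ for every interval $I$ of length $x$},\qquad V(\la x)\le\lceil\la\rceil V(x),
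\end{equation}
and likewise for $U$. Wald's identity for the ladder heights truncated at $x$ gives the well-known bounds (cf.\ \cite{E})
\begin{equation}\label{wald}
x\le U(x)\ell(x)\le2x,\qquad x\le V(x)\hat\ell(x)\le2x.
\end{equation}
Consequently
\begin{equation}\label{comp}
\theta\le UG\le2\theta,\qquad \hat\theta\le V\hat G,\qquad \ga_\pm\le UV\mu_\pm\le4\ga_\pm .
\end{equation}

We need three facts from \cite[Sections XII.2, XII.3]{F}. First, the duality lemma says that, for $S_0=0$, the mean occupation measure of $S$ before $-W$ is reached is $U\{\cdot\}$, and that of $-S$ before $Z$ is reached is $V\{\cdot\}$. The latter statement yields
\begin{equation}\label{tail}
G(x)=\int_{[0,\infty)}\mu_+(x+y)V\{dy\}=E\,V\{[0,X-x)\}.
\end{equation}
Second, the former statement, on cutting the path at its weakly descending ladder epochs, yields
\begin{equation}\label{green}
\Gamma_r(y):=E_y\,\#\{0\le n<T:S_n\le r\}=\int_{[0,y]}U(r-y+s)V\{ds\}\qquad(y,r\ge0).
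\end{equation}
Third, the Wiener--Hopf factorisation says that for every bounded Borel function $f$,
\begin{equation}\label{WH}
Ef(X)=E\big[f(Z)+f(-W)-f(Z-W)\big].
\end{equation}
In particular
\begin{equation}\label{amic}
\mu_+(x)=P[x<Z\le x+W]\qquad(x>0).
\end{equation}
Formulae (\ref{tail}) and (\ref{amic}) are the r.w.\ versions of Vigon's equations \cite{Vig}.

Since $S$ oscillates, $EV(x+X)=V(x)$ for $x\ge0$ (\cite[Proposition 19.5]{S}, \cite{BD}). Hence $V(S_{n\wedge\tau_R})$ is a martingale under $P_x$, $0\le x\le R$. It is dominated by $V(R)\vee V(S_{\tau_R})$, which is integrable by Fatou's lemma. So, as in \cite[Section 2]{Uexit},
\begin{equation}\label{mart}
E_x[V(S_{\tau_R});\La_R]=V(x),\qquad\mbox{whence}\quad Q_x(R)\le1.
\end{equation}

By the {\it dual} of a statement we mean that statement applied to $-S$. The renewal functions of weak and strict ladder heights differ by the factor $v^0$, in either direction \cite[Sections XII.1, XII.2]{F}. The passage to $-S$ therefore replaces $(U,V,G,\hat G)$ by $(V/v^0,\,v^0U,\,v^0\hat G,\,G/v^0)$. It interchanges $\theta$ with $\hat\theta$, $\ga_+$ with $\ga_-$, $\Th_+$ with $-\Th_-$, and $P_x(\La_R)$ with $1-P_{R-x}(\La_R)$. For example, the dual of $Q_x(R)\le1$ is
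\begin{equation}\label{dualup}
1-P_x(\La_R)\le U(R-x)/U(R).
\end{equation}

The upper bound in the next lemma is from \cite[Lemma 2.1]{Uexit}. For L\'evy processes see Grzywny \cite{G}, where a lower bound is proved under a scaling condition.

\begin{lemma}\label{lemtau}
For $0\le x\le R$, \ $E_x\tau_R\le V(x)U(R)$ and $E\tau_R\ge\frac14v^0U(R)$.
\end{lemma}

\pf By (\ref{green}), $E_x\tau_R\le\Gamma_R(x)\le V(x)U(R)$. Let $r=R/2$ and $y>R$. By (\ref{sub}), $V\{[y-r,y]\}\le V(r)\le V\{[0,y-r)\}$, so that
$$\Gamma_r(y)\le U(r)V\{[y-r,y]\}\le\tfrac12U(r)V(y).$$
The strong Markov property and (\ref{mart}) now give
$$v^0U(r)=\Gamma_r(0)\le E\tau_R+E[\Gamma_r(S_{\tau_R});\La_R]\le E\tau_R+\tfrac12v^0U(r).$$
It remains to note that $U(r)\ge\frac12U(R)$. \qed

\begin{lemma}\label{lemQ}
For $0\le x\le R$,
$$\tfrac12Q(R)\le Q_x(R)\le\frac{V(R)}{V(R-x)}\,Q(R-x).$$
\end{lemma}

\pf Cut the path at time $0$ and at its strictly descending ladder epochs. Let $\nu_r$ be the number of the resulting pieces that start in $[0,\infty)$ and rise by more than $r$ above their starting point. The mean number of pieces starting in $[0,\infty)$ is $V(x)/v^0$, so $E_x\nu_r=P(\La_r)V(x)/v^0$. Since these pieces start in $[0,x]$,
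$$\{\nu_R\ge1\}\subset\La_R\subset\{\nu_{R-x}\ge1\}.$$
The second inclusion gives the upper bound. At the end of the first piece counted by $\nu_R$ the walk is below $x$, so the mean number of those counted afterwards is at most $P(\La_R)V(x)/v^0\le Q(R)\le1$. Hence $E_x\nu_R\le2P_x[\nu_R\ge1]$, and the first inclusion gives the lower bound. \qed

\section{Proof of Theorem \ref{thm1}}

In the first subsection we compare $\Th_\pm$ with the ladder height distributions. The second contains the proof of (\ref{rate}), which shows that (c) implies (a). In the third we show that (b) implies (c). That (a) implies (b) is trivial.

\vskip3mm
{\bf 3.1. From the step distribution to the ladder heights.}
\vskip2mm
Put
$$\ph_\pm(x)=\frac{xA(x)\pm c(x)}{\ell(x)\hat\ell(x)},\qquad\mbox{so that}\quad \Th_\pm=\frac{\ph_\pm}{\ga_\pm}\quad\mbox{and}\quad\ph_-\le\ph_+.$$

\begin{lemma}\label{lemWH}
On $(0,\infty)$ we have $|\ph_\pm|\le2$ and
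\begin{align}
1-2\theta&\le\ \ph_+\ \le2-\tfrac52\theta+2\ga_+,\label{phi+}\\
1-2\hat\theta&\le-\ph_-\le2-\tfrac52\hat\theta+2\ga_-.\label{phi-}
\end{align}
In particular, for $L>0$,
\begin{equation}\label{small}
|\Th_\pm(x)|\ge L\quad\Longrightarrow\quad\ga_\pm(x)\le2/L.
\end{equation}
\end{lemma}

\pf By duality it suffices to consider $\ph_+$. Let $f(y)=y+\frac12y^2$ for $|y|\le1$, $f(y)=\frac32$ for $y>1$ and $f(y)=-\frac12$ for $y<-1$. Then $xA(x)+c(x)=x^2Ef(X/x)$, and by (\ref{WH})
\begin{equation}\label{k}
xA(x)+c(x)=x^2E\,k(Z/x,W/x),
\end{equation}
where $k(z,w)=f(z)+f(-w)-f(z-w)$. Let $w\ge0$ and $\bar w=w\wedge1$. If $0\le z\le1$, then
$$k(z,w)=\int_0^z[f'(s)-f'(s-w)]ds=\int_0^z[w\wedge(1+s)]ds,$$
so that
\begin{equation}\label{k1}
z\bar w\le k(z,w)\le2z\bar w\qquad(0\le z\le1).
\end{equation}
If $z>1$, then $k(z,w)=f(-w)+[\frac32-f(z-w)]$. Here $-\bar w\le f(-w)\le-\frac12\bar w$, and the term in brackets lies in $[0,2]$ and vanishes unless $z\le1+w$. Thus
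\begin{equation}\label{k2}
-\bar w\le k(z,w)\le-\tfrac12\bar w+2\cdot{\bf 1}\{z\le1+w\}\qquad(z>1).
\end{equation}
Since $f$ is non-decreasing, we also have $k(z,w)\le k(1,w)\le2\bar w$ for $z>1$. Hence $|k(z,w)|\le2(z\wedge1)\bar w$ in all cases, which shows $|\ph_+|\le2$.

Now substitute (\ref{k1}) and (\ref{k2}) into (\ref{k}). Using the independence of $Z$ and $W$, the identities
$$E[Z;Z\le x]=[1-\theta(x)]\ell(x),\qquad xP[Z>x]=\theta(x)\ell(x),$$
and (\ref{amic}) for the indicator term, we obtain
$$(1-\theta)-\theta\le\ph_+\le2(1-\theta)-\tfrac12\theta+2\ga_+ .$$
This is (\ref{phi+}). \qed

\vskip2mm
Lemma \ref{lemWH} by itself gives only bounds such as $\theta\le\frac45(1+\ga_+)$ when $\ph_+\ge0$. The next lemma improves them by comparing two scales.

\begin{lemma}\label{lemscale}
For $x>0$ and $\la\ge1$,
\begin{align}
G(x)-G(\la x)&\le V((\la-1)x)\,\mu_+(x),\label{Gdiff}\\
\la\theta(x)[1-\theta(\la x)]&\le1+2\la^2\ga_+(x),\label{scale+}\\
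\la\hat\theta(x)[1-\hat\theta(\la x)]&\le1+2\la^2\ga_-(x).\label{scale-}
\end{align}
\end{lemma}

\pf By (\ref{tail}) the left side of (\ref{Gdiff}) equals $E[V\{[X-\la x,X-x)\};X>x]$, so (\ref{Gdiff}) follows from (\ref{sub}). Put
$$a=E[Z;Z\le\la x],\qquad b=\la xG(\la x),\qquad d=\la x[G(x)-G(\la x)].$$
By (\ref{Gdiff}), (\ref{sub}) and (\ref{wald}),
$$d\le\la^2xV(x)\mu_+(x)\le2\la^2\ga_+(x)\ell(x).$$
We have $a\le\ell(x)+d$, \ $b+d=\la\theta(x)\ell(x)$ and $1-\theta(\la x)=a/(a+b)$. Therefore
$$\la\theta(x)[1-\theta(\la x)]\,\ell(x)=\frac{a(b+d)}{a+b}\le a\vee d\le\ell(x)+d .$$
This proves (\ref{scale+}), and (\ref{scale-}) is its dual. \qed

\vskip3mm
{\bf 3.2. Sufficiency.}
\vskip2mm
We begin with two lower bounds for the exit probability. The first is useful when the overshoot is small, the second when the walk is nearly increasing.

\begin{lemma}\label{lemlow}
For $R>0$, $0\le x\le R$ and $r>0$,
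\begin{align}
P_x(\La_R)&\ge\frac{V(x)}{V(R+r)}\Big[1-\Big(3+\frac{2R}r\Big)U(R)G(r/2)\Big],\label{L1}\\
P_x(\La_R)&\ge V(x)\big[\hat G(R)-U(R)\mu_-(R)\big].\label{L2}
\end{align}
\end{lemma}

\pf By (\ref{mart}),
$$V(x)\le V(R+r)P_x(\La_R)+E_x[V(S_{\tau_R});S_{\tau_R}>R+r].$$
Summing over the possible times of the last step shows that the second term on the right is at most $E_x\tau_R\cdot E[V(R+X);X>r]$. If $X>r$, then $R+X\le(2+2R/r)X/2$ and $X/2<X-r/2$, so that by (\ref{sub})
$$V(R+X)\le(3+2R/r)V(X/2)\le(3+2R/r)V\{[0,X-r/2)\}.$$
Now (\ref{L1}) follows from (\ref{tail}) and Lemma \ref{lemtau}.

For (\ref{L2}), consider the event $B=\{S_T<\min_{0\le n<T}S_n-R\}$. It says that the descending ladder step that takes the walk below zero is longer than $R$. The mean number of weakly descending ladder points in $[0,x]$, the starting point included, is $V(x)$, and a ladder step longer than $R$ from any of them ends below zero. Hence $P_x(B)=V(x)\hat G(R)$. On $B\setminus\La_R$ we have $T=\tau_R$ and $S_T-S_{T-1}<-R$. Thus
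$$P_x(B\setminus\La_R)\le\mu_-(R)E_x\tau_R\le V(x)U(R)\mu_-(R),$$
and (\ref{L2}) follows. \qed

\begin{lemma}\label{lemdef}
For $R>0$, $0\le x\le R$ and $0<\ep\le1$,
\begin{align}
1-Q_x(R)&\le4\ep+12\ep^{-2}\theta(\ep R),\label{D1}\\
1-Q_x(R)&\le1-\hat\theta(R)+4\ga_-(R).\label{D2}
\end{align}
\end{lemma}

\pf The bound (\ref{D2}) is immediate from (\ref{L2}) and (\ref{comp}). Put $y=\ep R$ and take $r=2y$ in (\ref{L1}). This gives
$$1-Q_x(R)\le\Big[1-\frac{V(R)}{V(R+2y)}\Big]+\frac4\ep\,U(R)G(y).$$
By (\ref{wald}), $U(R)G(y)\le2RG(y)/\ell(y)=2\theta(y)/\ep$. For the term in brackets we apply (\ref{mart}), (\ref{dualup}), (\ref{sub}) and (\ref{wald}) in turn:
$$1-\frac{V(R)}{V(R+2y)}\le1-P_R(\La_{R+2y})\le\frac{U(2y)}{U(R+2y)}\le\frac{2U(y)}{U(R)}\le4\ep\,\frac{\ell(R)}{\ell(y)}.$$
As $\ell(R)\le\ell(y)+RG(y)$, the last member is at most $4\ep+4\theta(y)$. These bounds add up to (\ref{D1}). \qed

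\vskip2mm
{\bf Proof of (\ref{rate}).} The upper bound is in (\ref{mart}). Put $y=\ep R$. At least one of $\Th_+(y)$ and $\Th_-(y)$ is not less than $\ep^{-6}$.

Suppose $\Th_+(y)\ge\ep^{-6}$, and let $\la=1/(4\ep^3)\ge2$. By (\ref{gamma}) and (\ref{small}),
$$\ga_+(\la y)\le\la^2\ga_+(y)\le\tfrac18 .$$
The point $\la y$ lies in $[\ep R,\ep^{-2}R]$, so $\Th(\la y)>0$. Since $\ph_-\le\ph_+$, this forces $\ph_+(\la y)>0$, and (\ref{phi+}) gives $\theta(\la y)\le\frac45\cdot\frac98=\frac9{10}$. By (\ref{scale+}) we get $\la\theta(y)/10\le\frac54$, that is, $\theta(y)\le50\ep^3$. Hence $1-Q_x(R)\le604\ep$ by (\ref{D1}).

Suppose $\Th_-(y)\ge\ep^{-6}$. Then $\ga_-(y)\le2\ep^6$ and $\ph_-(y)>0$, so $\hat\theta(y)>\frac12$ by (\ref{phi-}). Taking $\la=1/\ep$ in (\ref{scale-}) and (\ref{gamma}) we obtain
$$1-\hat\theta(R)\le2\ep(1+4\ep^4)\le3\ep,\qquad 4\ga_-(R)\le8\ep^4\le\ep .$$
Hence $1-Q_x(R)\le4\ep$ by (\ref{D2}). \qed

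\vskip3mm
{\bf 3.3. Necessity.}
\vskip2mm
Put $\Delta(R)=U(R)\,E\big[(V(X)-V(R))^+\big]$.

\begin{lemma}\label{lemnec}
For $0\le r\le R$,
\begin{align}
\Delta(R)&\le4[1-Q(R)],\label{N1}\\
V(R)\mu_-(R)\big[\tfrac14U(R)-U(r)\big]&\le\frac{V(R)}{V(r)}\,Q(r)-Q(R).\label{N2}
\end{align}
\end{lemma}

\pf By (\ref{mart}), and because $S_n\ge0$ for $n<\tau_R$,
\begin{align*}
v^0[1-Q(R)]&=E[V(S_{\tau_R})-V(R);\La_R]=E\sum_{0\le n<\tau_R}\big(V(S_{n+1})-V(R)\big)^+\\
&\ge E\tau_R\cdot E\big[(V(X)-V(R))^+\big].
\end{align*}
Thus (\ref{N1}) follows from Lemma \ref{lemtau}.

The events $\{n<\tau_R,\ S_n>r,\ S_{n+1}-S_n<-R\}$, $n\ge0$, are disjoint and contained in $\La_r\setminus\La_R$, and $\La_R\subset\La_r$. Therefore
\begin{align*}
P(\La_r)-P(\La_R)&\ge\mu_-(R)\,E\,\#\{0\le n<\tau_R:S_n>r\}\\
&\ge\mu_-(R)\,[E\tau_R-\Gamma_r(0)].
\end{align*}
Here $E\tau_R-\Gamma_r(0)\ge v^0[\frac14U(R)-U(r)]$ by Lemma \ref{lemtau} and (\ref{green}). Multiplying by $V(R)/v^0$ gives (\ref{N2}). \qed

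\vskip2mm
{\bf Proof that (b) implies (c).} Suppose $Q(R)\to1$, so that $\Delta(R)\to0$ by (\ref{N1}). It suffices to show that every sequence $R_n\to\infty$ has a subsequence along which $\Th\to\infty$. We may therefore assume that one of the following two cases occurs.

\vskip2mm
{\sc Case 1}: $\ga_+(R_n)\to0$. By (\ref{tail}),
$$G(x)\le E[V(X);X>x]=V(x)\mu_+(x)+E\big[(V(X)-V(x))^+\big].$$
On multiplying by $U(x)$ and using (\ref{comp}) we get $\theta\le4\ga_++\Delta$. Hence $\theta(R_n)\to0$. By (\ref{phi+}), $\liminf\ph_+(R_n)\ge1$, and so $\Th_+(R_n)\to\infty$.

\vskip2mm
{\sc Case 2}: $\ga_+(R_n)\ge\de$ for some $\de>0$ and all $n$. We first observe that
\begin{equation}\label{flat}
y_n\le R_n,\ \ \liminf\frac{U(y_n)}{U(R_n)}>0\quad\Longrightarrow\quad y_n\to\infty,\ \ V(y_n)\sim V(R_n).
\end{equation}
Indeed, $y_n\to\infty$ because $U$ is unbounded. Hence $\Delta(y_n)\to0$, while by (\ref{comp})
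$$\Delta(y_n)\ge U(y_n)\mu_+(R_n)[V(R_n)-V(y_n)]\ge\de\,\frac{U(y_n)}{U(R_n)}\Big[1-\frac{V(y_n)}{V(R_n)}\Big].$$

Fix $0<t\le\frac14$ and put $x_n=tR_n$. For $n$ so large that $U(x_n)>8$, let $r_n$ be the largest of the numbers $2^{-j}x_n$, $j\ge1$, at which $U$ does not exceed $\frac18U(x_n)$. It exists since $U(0+)=1$, and $U(r_n)\ge\frac12U(2r_n)>\frac1{16}U(x_n)$. In view of (\ref{sub}), the implication (\ref{flat}) applies to each of $r_n$, $x_n$ and $4x_n$. Thus $r_n\to\infty$ and
$$V(r_n)\sim V(x_n)\sim V(4x_n).$$
By (\ref{comp}) and (\ref{N2}),
$$\tfrac18\ga_-(x_n)\le\frac{V(x_n)}{V(r_n)}\,Q(r_n)-Q(x_n)\longrightarrow0,$$
and then $\ga_-(R_n)\to0$ by (\ref{gamma}). Next, $\hat\ell(4x)\le\hat\ell(x)+3x\hat G(x)$, so by (\ref{wald})
$$1+3\hat\theta(x_n)\ge\frac{\hat\ell(4x_n)}{\hat\ell(x_n)}\ge\frac{2V(x_n)}{V(4x_n)}\longrightarrow2 .$$
Hence $\liminf\hat\theta(x_n)\ge\frac13$. Applying (\ref{scale-}) with $x=x_n$ and $\la=1/t$ we find $\limsup[1-\hat\theta(R_n)]\le3t$. Since $t$ may be arbitrarily small, $\hat\theta(R_n)\to1$. Now (\ref{phi-}) gives $\liminf\ph_-(R_n)\ge\frac12$, and so $\Th_-(R_n)\to\infty$.

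This completes the proof of Theorem \ref{thm1}. \qed

\section{Proofs of Theorem \ref{thm2} and Proposition \ref{prop1}}

{\bf Proof of Theorem \ref{thm2}.} By the classical criterion for positive random variables (\cite[Section VII.7]{F}, \cite[Section 8.8]{BGT}), $Z$ is r.s. if and only if $\theta(x)\to0$.

Suppose $\theta\to0$. By (\ref{tail}), $G(x)\ge V(x)\mu_+(2x)$. Together with (\ref{sub}) and (\ref{comp}) this gives
$$\ga_+(2x)\le4U(x)V(x)\mu_+(2x)\le4U(x)G(x)\le8\theta(x)\to0 .$$
Since $\liminf\ph_+\ge1$ by (\ref{phi+}), we have $\Th_+\to\infty$.

Conversely, suppose $\Th_+\to\infty$. Then $\ga_+\to0$ and $\ph_+>0$ eventually, so $\limsup\theta\le\frac45$ by (\ref{phi+}). Now (\ref{scale+}) shows that $\limsup\theta\le5/\la$ for every $\la\ge1$. \qed

\vskip2mm
Proposition \ref{prop1} rests on the following lemma.

\begin{lemma}\label{lemzero}
Let $R_n\to\infty$.
\vskip1mm
{\rm (i)}\; If $Q(R_n)\to0$, then $\Th_+(100R_n)\to-\infty$.
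\vskip1mm
{\rm (ii)} If $\Th_+(R_n)\to-\infty$, then $\limsup Q(2\la R_n)\le8/\la$ for every $\la\ge1$.
\end{lemma}

\pf (i) An increment larger than $R$ taken from a point of $[0,R]$ ends above $R$, so $P(\La_R)\ge\mu_+(R)E\tau_R$. By Lemma \ref{lemtau} and (\ref{comp}), $\ga_+(R)\le4Q(R)$. Hence $\ga_+(\la R_n)\to0$ for every $\la\ge1$. Taking $x=0$ and $r=4R$ in (\ref{L1}), and using (\ref{sub}) and (\ref{comp}), we get
$$5Q(R)\ge1-\tfrac72U(R)G(2R)\ge1-7\theta(2R).$$
Thus $\liminf\theta(2R_n)\ge\frac17$. By (\ref{scale+}) with $\la=50$, $\liminf\theta(100R_n)\ge\frac{43}{50}$. Then (\ref{phi+}) gives $\limsup\ph_+(100R_n)\le-\frac3{20}$, and the assertion follows.

(ii) We have $\ga_+(R_n)\to0$ and, for large $n$, $\ph_+(R_n)<0$, so that $\theta(R_n)>\frac12$ by (\ref{phi+}). By (\ref{gamma}) and (\ref{scale+}),
\begin{equation}\label{big}
\ga_+(\la R_n)\to0,\qquad\limsup[1-\theta(\la R_n)]\le2/\la .
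\end{equation}
For $y>0$, the dual of (\ref{L2}), followed by (\ref{Gdiff}), (\ref{sub}) and (\ref{comp}), gives
\begin{align*}
1-P_y(\La_{2y})&\ge U(y)\big[G(2y)-V(2y)\mu_+(2y)\big]\\
&\ge U(y)\big[G(y)-3V(y)\mu_+(y)\big]\ge\theta(y)-12\ga_+(y).
\end{align*}
By Lemma \ref{lemQ} and (\ref{sub}),
\begin{equation}\label{centre}
\tfrac14Q(2y)\le P_y(\La_{2y})\le Q(y).
\end{equation}
Hence $Q(2y)\le4[1-\theta(y)]+48\ga_+(y)$. Take $y=\la R_n$ and apply (\ref{big}). \qed

\vskip2mm
{\bf Proof of Proposition \ref{prop1}.} By Lemma \ref{lemQ} and (\ref{mart}), the uniform comparability in (i) holds if and only if $\liminf Q(R)>0$. By Lemma \ref{lemzero}, $\liminf Q(R)=0$ if and only if $\liminf\Th_+(x)=-\infty$. This proves (i).

Applied to arbitrary sequences, Lemma \ref{lemzero} also shows that $Q(R)\to0$ if and only if $\Th_+(x)\to-\infty$. By (\ref{centre}), $Q(R)\to0$ is equivalent to $P_x(\La_{2x})\to0$. It is equivalent to the uniform statement in (ii) as well, because Lemma \ref{lemQ} gives
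$$Q_x(R)\le\lceil1/(1-\de)\rceil\,Q(R-x)\qquad(0\le x\le\de R).$$
This proves (ii), and (iii) follows by duality. \qed

\section{Appendix}

Put $A_\pm(x)=\int_0^x\mu_\pm(t)dt$ and
$$J_+=E\big[X/A_-(X);X>0\big],\qquad J_-=E\big[|X|/A_+(|X|);X<0\big].$$
We use Erickson's test \cite{E}: if $E|X|=\infty$, then $S_n\to\infty$ a.s. if and only if $J_-<\infty$, and $S_n\to-\infty$ a.s. if and only if $J_+<\infty$. Otherwise $S$ oscillates.

\vskip2mm
(A)\; We give the example announced in Remark \ref{rem2}. Let
$$P[X=1]=p:=3-e,\qquad P[X=(-1)^kk!]=1/k!\quad(k\ge2).$$
This walk is irreducible on $\mathbb Z$ and $E|X|=\infty$. Since $A_\pm(k!)\le k$, the sums $J_+$ and $J_-$ dominate $\sum1/k$ taken over the even and the odd $k\ge2$, respectively. So $S$ oscillates.

For $k!\le x<(k+1)!$ put $s=x/(k+1)!$ and $u=k!/x$, so that $su=1/(k+1)$. Up to errors that are $O(1/k)$ uniformly in $x$, we have
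$$
\begin{array}{c|cccc}
 & x\mu_+(x) & x\mu_-(x) & A(x) & c(x)/x\\ \hline
k\mbox{ even} & 0 & s & p+1-s & (u+s)/2\\
k\mbox{ odd} & s & 0 & p+s & (u+s)/2
\end{array}
$$
In all cases $A(x)\ge p-O(1/k)$. If $k$ is even, or if $k$ is odd and $s\le k^{-1/2}$, then $x\mu_+(x)=O(k^{-1/2})$, so $\Th_+(x)\to\infty$ along such $x$. If $k$ is odd and $s>k^{-1/2}$, then $u<k^{-1/2}$. Hence $A(x)-c(x)/x\ge p-o(1)$ and $x\mu_-(x)=O(1/k)$, so $\Th_-(x)\to\infty$ along such $x$. Thus (\ref{main}) holds.

On the other hand, at $s=\frac12$ the ratio $\Th_+$ stays bounded for odd $k$ and $\Th_-$ stays bounded for even $k$. Therefore $Z$ is not r.s., $P_x(\La_{2x})$ does not tend to one, and by Remark \ref{rem1} none of (C1) to (C4) holds.

\vskip2mm
(B)\; The equivalence of (a) and (c) in Theorem \ref{thm1} holds for every r.w.\ with $P[X=0]<1$, if we set $W=\infty$ when $S_n>0$ for all $n\ge1$. Only the non-oscillating walks remain to be considered.

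Suppose $S_n\to\infty$ a.s. Then $V(\infty)<\infty$ and $P_x[T=\infty]=V(x)/V(\infty)$. Since $\{T=\infty\}\subset\La_R$ and $P_x[T=\infty]\ge P_x(\La_R)V(R)/V(\infty)$, we have
$$V(x)/V(\infty)\le P_x(\La_R)\le V(x)/V(R),$$
so (a) holds. We check that $\Th_-\to\infty$. If $E|X|<\infty$, then $A(x)\to EX>0$, $c(x)=o(x)$ and $x\mu_-(x)\to0$, which suffices. If $E|X|=\infty$, then $A_+(x)\to\infty$ and $J_-<\infty$. As $(y\wedge x)/A_+(x)\le y/A_+(y)$ for $x,y>0$, dominated convergence gives $A_-/A_+\to0$. The claim follows from $x\mu_-(x)\le A_-(x)$ and
\begin{align*}
xA(x)-c(x)&=\int_0^x(x-t)\mu_+(t)dt-\int_0^x(x+t)\mu_-(t)dt\\
&\ge\tfrac12xA_+(x)-2xA_-(x).
\end{align*}

Suppose $S_n\to-\infty$ a.s. Then $P_x(\La_{2x})\le P[\sup_nS_n>x]\to0$, whereas $V(x)/V(2x)\ge\frac12$, so (a) fails. The preceding paragraph applied to $-S$ gives $\Th_+\to-\infty$. Hence $xA-c\le xA+c<0$ eventually, and (c) fails too.

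\end{document}
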